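\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\key}[1]{\emph{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Direct summands of algebras with a multiplicative basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basis of an algebra is multiplicative if the product of any two basis vectors is a scalar multiple of a basis vector. It was recently conjectured that every direct summand of a finite dimensional complex algebra with such a basis has one too. We disprove this with the algebra of a commutative quasigroup of order four. We also determine the dimensions in which a one-dimensional summand can always be removed, which shows that the counterexample is as small as possible.
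\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Many familiar algebras come with a basis in which the product of two basis vectors is always a scalar multiple of a single basis vector. Such a basis is called \key{multiplicative}, and it reduces the structure of the algebra to a multiplication table and a list of scalars. Semigroup algebras, incidence algebras and path algebras have one by construction. A deep theorem of Bautista, Gabriel, Roiter and Salmer\'on provides one for every representation-finite associative algebra over an algebraically closed field \cite{BGRS}. Calder\'on Mart\'in and Navarro Izquierdo studied the notion for algebras which need not satisfy any identity \cite{CN}, and we work in that generality.

A direct sum of algebras with multiplicative bases clearly has a multiplicative basis. The converse is less clear, because the given basis may be unrelated to the decomposition. In the classical examples, each summand acquires a new multiplicative basis. The complex group algebra of a finite group splits into matrix algebras, which have their matrix units. The algebra of a finite semilattice splits, by M\"obius inversion, into lines spanned by orthogonal idempotents \cite{Sol}.

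It is conjectured in \cite[Conjecture~8]{MB} that this always happens: if a direct sum $A\oplus B$ of finite dimensional complex algebras has a multiplicative basis, then so do $A$ and $B$. Our main result, proved in Section \ref{sect:main}, is a counterexample.

\begin{theorem}\label{thm:main}
Let $M=\{m_0,m_1,m_2,m_3\}$ be the commutative quasigroup with multiplication table
\[
\begin{array}{c|cccc}
 & m_0&m_1&m_2&m_3\\ \hline
m_0& m_1&m_0&m_2&m_3\\
m_1& m_0&m_2&m_3&m_1\\
m_2& m_2&m_3&m_1&m_0\\
m_3& m_3&m_1&m_0&m_2
\end{array}
\]
Then $\C M\cong A\oplus \C$, where $A$ is a three-dimensional commutative algebra with no multiplicative basis.
\end{theorem}

The product of $A$ is the coordinatewise product of $\C^3$ followed by a reflection. In Section \ref{sect:bases} we describe the bases of $\C^3$ whose coordinatewise products lie on only three lines. The proof then consists in showing that the reflection is incompatible with each of them.

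The special case of the conjecture in which $B$ is one-dimensional is posed separately as the first part of \cite[Question~8]{MB}. For $\varepsilon\in\{0,1\}$, write $D_\varepsilon$ for the algebra $\C e$ with $e^2=\varepsilon e$. In Section \ref{sect:positive} we combine Theorem \ref{thm:main} with two elementary positive results to answer this question in every dimension.

\begin{theorem}\label{thm:all}
Let $n\ge1$ and $\varepsilon\in\{0,1\}$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $n$-dimensional algebra $A$ for which $A\oplus D_\varepsilon$ has a multiplicative basis has a multiplicative basis itself.
\item Either $\varepsilon=0$ or $n\le 2$.
\end{enumerate}
\end{theorem}

Our counterexample is not associative. We close by recording that the conjecture holds for commutative associative algebras with identity, by an argument from the theory of binomial ideals \cite{ES}. We do not decide it for general associative algebras or for Lie algebras.

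\section{Background}\label{sect:background}

An \key{algebra} is a finite dimensional complex vector space with a bilinear product. The \key{direct sum} $A\oplus B$ of two algebras carries the componentwise product, so both projections are homomorphisms. We write $A^2$ for the span of all products in $A$.

\begin{definition}
A basis $\cB$ of an algebra is \key{multiplicative} if for all $u,v\in\cB$ there is $w\in\cB$ with $uv\in\C w$.
\end{definition}

This property depends only on the lines spanned by the basis vectors, so we may rescale the vectors freely.

\begin{remark}
Some authors require each product to be a basis vector or zero. Theorem \ref{thm:main} gives a counterexample under that convention too: the basis $M$ of $\C M$ satisfies the stronger condition, while $A$ has no basis satisfying the weaker one.
\end{remark}

A finite \key{quasigroup} is a set $M$ with a product whose table is a Latin square. Extending the product bilinearly gives the algebra $\C M$ with basis $M$. As with a group algebra, the average of the elements of $M$ is an idempotent spanning a direct summand of $\C M$. For the classical theory of these algebras, see Bruck \cite{Br}.

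\section{Bases with three product lines}\label{sect:bases}

In this section and the next, $xy$ denotes the coordinatewise product of $x,y\in\C^3$. We write $\epsilon_1,\epsilon_2,\epsilon_3$ for the standard basis and put
\[
\one=(1,1,1),\qquad \omega=(1,\zeta,\zeta^2),\qquad \zeta=e^{2\pi i/3}.
\]
The \key{support} of a vector is the set of positions of its nonzero coordinates. A vector has \key{full support} if no coordinate is zero. For $p\ne q$ we let $P_{pq}$ be the plane spanned by $\epsilon_p$ and $\epsilon_q$.

In these two sections we regard a basis as a set of lines. Thus $x\in\cB$ means that $x$ is a nonzero multiple of a vector of $\cB$, and equalities between bases are understood up to order and scaling.

\begin{lemma}\label{lem:bases}
Let $\cB$ and $\cW$ be bases of $\C^3$ such that every nonzero product of two vectors of $\cB$ belongs to $\cW$. If $u\in\cB$ has full support, then $\cW=u\cB$. Moreover, one of the following holds.
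\begin{enumerate}[(a)]
\item We have $\epsilon_k\in\cB$ for some $k$.
\item We have $\cB=\{u,\ u(\epsilon_p+\epsilon_q),\ u(\epsilon_p-\epsilon_q)\}$ for some $u$ of full support and some $p\neq q$.
\item We have $\cB=\{u,\ u\omega,\ u\omega^2\}$ for some $u$ of full support.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in\cB$ has full support, then $u\cB$ consists of three independent vectors which belong to $\cW$. This gives the first statement.

Now assume that (a) fails, so that every vector of $\cB$ has at least two nonzero coordinates. In particular, any two of them have a nonzero product.

We first show that some vector of $\cB$ has full support. Suppose not. Since $\cB$ spans $\C^3$, it contains vectors $v,w$ with different supports, each of size two. Then $v^2$, $w^2$ and $vw$ have three different supports, the last of size one, so $\cW=\{v^2,w^2,vw\}$. Let $x$ be the third vector of $\cB$. Since $x^2\in\cW$, the support of $x$ is that of $v$ or that of $w$, say that of $v$. Then $xv\in\cW$ has this same support, so it is a multiple of $v^2$. Hence $x$ is a multiple of $v$, a contradiction.

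So let $u\in\cB$ have full support, and write $\cS=u^{-1}\cB=\{\one,v,w\}$. Since $\cW=u^2\cS$, the set of lines $\cS$ is closed under multiplication. There are three possibilities.

Suppose that $v$ and $w$ both have full support. Then $\cS$ is a finite subset of the group $(\C^\times)^3/\C^\times$ which is closed under multiplication, so it is a group of order three. After scaling we have $v^3=\one$ and $w=v^2$. The coordinates of $v$ are distinct, because $\one,v,v^2$ are independent. Therefore $v$ is a multiple of $\omega$ or of $\omega^2$, and (c) holds.

Suppose that exactly one of them, say $v$, has full support. Then $w^2$ and $vw$ do not have full support, so both are multiples of $w$. This says that $w$ and $v$ are constant on the two-element support of $w$. So is $\one$, which contradicts the fact that $\cS$ spans $\C^3$.

Finally, suppose that neither has full support. The product $vw\in\cS$ has at least two nonzero coordinates, so $v$ and $w$ have the same support $\{p,q\}$. The two lines which they span are closed under multiplication, and so they form a group of order two in $(\C^\times)^2/\C^\times$. These are therefore the lines of $\epsilon_p+\epsilon_q$ and $\epsilon_p-\epsilon_q$, and (b) holds.
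\end{proof}

\section{The counterexample}\label{sect:main}

\subsection{Splitting the quasigroup algebra}
Let $\tau$ be the permutation of $\Z/4\Z$ which exchanges $0$ and $1$ and fixes $2$ and $3$. The table in Theorem \ref{thm:main} says that
\[
m_jm_k=m_{\tau(j+k)}\qquad (j,k\in\Z/4\Z).
\]
Consider the vectors $t_k=(i^k,\,i^{2k},\,i^{3k})$, that is,
\[
t_0=(1,1,1),\quad t_1=(i,-1,-i),\quad t_2=(-1,1,-1),\quad t_3=(-i,-1,i).
\]
They lie on four distinct lines and satisfy $t_jt_k=t_{j+k}$. For the Hermitian form $\langle x,y\rangle=\sum_p x_p\overline{y_p}$, we have $\langle t_k,t_k\rangle=3$, and $\langle t_j,t_k\rangle=-1$ when $j\ne k$. Put
\begin{equation}\label{eq:r}
r=t_0-t_1=(1-i,\ 2,\ 1+i),
\end{equation}
so that $\langle r,r\rangle=8$, and let $\gamma$ be the reflection
\begin{equation}\label{eq:refl}
\gamma(x)=x-\tfrac14\langle x,r\rangle\, r .
\end{equation}
Then $\gamma^2$ is the identity. The numbers $\langle t_k,r\rangle$ are $4,-4,0,0$ for $k=0,1,2,3$, so $\gamma(t_k)=t_{\tau(k)}$ for all $k$. In the standard basis,
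\begin{equation}\label{eq:matrix}
\gamma=\frac12
\begin{pmatrix}
1&-1+i&i\\
-1-i&0&-1+i\\
-i&-1-i&1
\end{pmatrix}.
\end{equation}

\begin{definition}\label{def:A}
Let $A$ be the vector space $\C^3$ with the commutative product $x\circ y=\gamma(xy)$.
\end{definition}

\begin{lemma}\label{lem:split}
The linear map $\C M\to A\oplus\C$ which sends $m_k$ to $(t_k,1)$ is an isomorphism of algebras.
\end{lemma}

\begin{proof}
Up to the order of its rows, the matrix of this map is the character table of $\Z/4\Z$, which is invertible. The map preserves products because $t_j\circ t_k=\gamma(t_{j+k})=t_{\tau(j+k)}$.
\end{proof}

\subsection{Proof of the main result}
In view of Lemma \ref{lem:split}, Theorem \ref{thm:main} follows from the next proposition.

\begin{prop}\label{prop:nobasis}
The algebra $A$ has no multiplicative basis.
\end{prop}

\begin{proof}
Suppose that $\cB$ is a multiplicative basis of $A$, and put $\cW=\gamma(\cB)$. Since $\gamma$ is an involution, we also have $\cB=\gamma(\cW)$. If $u,v\in\cB$ and $uv\ne0$, then $\gamma(uv)=u\circ v\in\cB$, so $uv\in\cW$. Thus Lemma \ref{lem:bases} applies, and we exclude its three cases in turn.

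\emph{Case} (a). Here $\epsilon_k\in\cB$, and also $\epsilon_k=\epsilon_k^2\in\cW$. Hence the vector $c=\gamma(\epsilon_k)$, which is the $k$-th column of \eqref{eq:matrix}, belongs to both $\cW$ and $\cB$.

If $k=1$ or $k=3$, then $c$ has full support, so $\cW=c\cB$. From $c\in\cW$ we get $\one\in\cB$, and then $\cW=\one\cB=\cB$. So $\cB$ is stable under $\gamma$ and under nonzero coordinatewise products. It contains $t_0=\one$, hence $t_1=\gamma(t_0)$, hence $t_2=t_1^2$ and $t_3=t_1t_2$. This is impossible, since $\cB$ has only three lines.

If $k=2$, then $c$ is a multiple of $(1,0,i)$. The basis $\cW$ contains $\epsilon_2$, $c$ and $c^2$, so
\[
\cW=\{(0,1,0),\ (1,0,i),\ (1,0,-1)\}.
\]
Now $\cB$ contains $\gamma(1,0,-1)=\frac12(1-i,\,-2i,\,-1-i)$. The square of this vector has full support, and so it does not belong to $\cW$. This is a contradiction.

\emph{Case} (b). Put $P=P_{pq}$ and $s_\pm=\epsilon_p\pm\epsilon_q$. We have
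\[
\cB=\{u,\ us_+,\ us_-\},\qquad \cW=\{u^2,\ u^2s_+,\ u^2s_-\}.
\]
Two lines of $\cW$ lie in $P$, while only one line of $\cB$ lies outside $P$. So there is $f\in\cW$ such that both $f$ and $\gamma(f)$ lie in $P$. By \eqref{eq:refl}, the vector $\langle f,r\rangle r$ then lies in $P$. As $r$ has full support, we conclude that $\langle f,r\rangle=0$ and $\gamma(f)=f$.

Thus $f$ belongs to $\cB$ as well as to $\cW$. It is therefore a multiple of one of $us_\pm$ and also of one of $u^2s_\pm$. Comparing these gives $u_p=\pm u_q$, and hence $f_p=\pm f_q$. Now $\langle f,r\rangle=0$ forces $r_p=\pm r_q$. But by \eqref{eq:r}, no two coordinates of $r$ agree up to sign.

\emph{Case} (c). Here $\cB=\{u\omega^j\}$ and $\cW=\{u^2\omega^j\}$, where $j$ runs over $\Z/3\Z$. Let $U$ be the diagonal matrix of multiplication by $u$, and put $N=U^{-1}\gamma\, U^2$. Then $N$ permutes the three lines $\C\omega^j$. By \eqref{eq:matrix}, the matrix $N$ has exactly one zero entry.

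Let $T$ be the cyclic shift $T(x_1,x_2,x_3)=(x_2,x_3,x_1)$, so that $T\omega^j=\zeta^j\omega^j$. Every permutation of $\Z/3\Z$ is affine. Hence there are $\delta\in\{1,-1\}$ and $h\in\Z/3\Z$ such that $N^{-1}\omega^j\in\C\omega^{\delta j+h}$ for all $j$. Evaluating on the basis $\{\omega^j\}$ gives
\[
NTN^{-1}=\zeta^hT^{\delta},\qquad\text{that is,}\qquad NT=\zeta^hT^\delta N .
\]
So each column of $N$ is a nonzero multiple of a cyclic shift of any other column. All three columns then have the same number of zero entries, and the total number cannot be one. This completes the proof.
\end{proof}

\begin{remark}
The splitting in Lemma \ref{lem:split} is defined over $\mathbb{Q}$, since $A$ corresponds to the ideal of $\C M$ in which the coefficients sum to zero. A multiplicative basis stays multiplicative when scalars are extended. So the same quasigroup gives a counterexample over every subfield of $\C$.
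\end{remark}

\section{Summands which can be removed}\label{sect:positive}

From here on, $A$ again denotes an arbitrary algebra.

\subsection{One-dimensional summands}
We first treat summands with zero product, in any dimension.

\begin{lemma}\label{lem:zero}
Let $Z$ be an algebra with $Z^2=0$. If $A\oplus Z$ has a multiplicative basis, then so does $A$.
\end{lemma}

\begin{proof}
Let $\cB$ be a multiplicative basis of $A\oplus Z$, and let $\pi$ be the projection onto $A$. Let $\cB_0$ consist of those $w\in\cB$ for which some product of two basis vectors is a nonzero multiple of $w$. Then $\cB_0$ is a basis of $(A\oplus Z)^2=A^2$, so $\pi$ fixes its elements. Since $\pi(\cB)$ spans $A$, we can extend $\cB_0$ to a basis of $A$ using vectors of $\pi(\cB)$. For $u,v\in\cB$, the product $\pi(u)\pi(v)=\pi(uv)$ is zero or a multiple of an element of $\cB_0$. So this basis is multiplicative.
\end{proof}

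\begin{lemma}\label{lem:two}
If $\dim A=2$ and $A\oplus D_1$ has a multiplicative basis, then so does $A$.
\end{lemma}

\begin{proof}
Let $\lambda\colon A\oplus\C e\to\C$ be the homomorphism with kernel $A$ and $\lambda(e)=1$. Scale a multiplicative basis $b_0,b_1,b_2$ so that each $\lambda(b_j)$ is $0$ or $1$. The basis vectors with $\lambda=1$ are then closed under multiplication, and those with $\lambda=0$ span an ideal. At least one basis vector has $\lambda=1$.

If exactly one does, the other two form a multiplicative basis of $A$.

If exactly two do, say $b_0$ and $b_1$, put $u=b_0-b_1$. Then $u^2$ lies in $A\cap(\C b_0+\C b_1)=\C u$, and $\C b_2$ is an ideal. So $\{u,b_2\}$ is a multiplicative basis of $A$.

Suppose that all three do, and write $e=\sum_jc_jb_j$. Let $a_j$ be the projection of $b_j$ to $A$. The $a_j$ span $A$, are closed under multiplication, and satisfy $\sum_jc_ja_j=0$. If some $c_j$ vanishes, then the nonzero $a_j$ lie on just two lines, and these lines give a multiplicative basis.

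Otherwise, the equations $eb_k=b_ke=e$ show that every basis vector occurs in every row and column of the multiplication table, which is thus a Latin square. There are twelve Latin squares of order three. With indices in $\Z/3\Z$, they are the tables
\[
b_jb_k=b_{\alpha j+\beta k+h},\qquad \alpha,\beta\in\{1,-1\},\quad h\in\Z/3\Z.
\]
The vectors $f_l=\sum_j\zeta^{lj}b_j$, for $l=\pm1$, form a basis of $A$. The coefficient of $b_s$ in $f_lf_m$ is
\[
\sum_j\zeta^{lj+m\beta(s-h-\alpha j)}=\zeta^{m\beta(s-h)}\sum_j\zeta^{(l-\alpha\beta m)j}.
\]
So $f_lf_m$ is a multiple of $f_{\beta m}$, and this basis is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Every basis of a one-dimensional algebra is multiplicative. Together with Lemmas \ref{lem:zero} and \ref{lem:two}, this shows that (b) implies (a).

Now let $\varepsilon=1$ and $n\ge3$. Take the algebra $A$ of Definition \ref{def:A} and an algebra $Z$ of dimension $n-3$ with zero product. By Lemma \ref{lem:split}, the algebra $(A\oplus Z)\oplus D_1\cong\C M\oplus Z$ has a multiplicative basis. By Lemma \ref{lem:zero} and Proposition \ref{prop:nobasis}, the algebra $A\oplus Z$ has none. So (a) fails.
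\end{proof}

Any nontrivial decomposition of an algebra of dimension at most three has a one-dimensional summand. Hence $\C M$ is a counterexample of the smallest possible dimension.

\subsection{Commutative associative algebras with identity}
The following is a finite dimensional form of the binomial primary decomposition of Eisenbud and Sturmfels \cite{ES}. We include the short proof.

\begin{prop}\label{prop:comm}
Let $E$ be a commutative associative algebra with identity which has a multiplicative basis. Then every direct summand of $E$ has a multiplicative basis.
\end{prop}

\begin{proof}
The algebra $E$ is a direct sum of local algebras, and every direct summand is a sum of some of them. So it is enough to treat one local summand $\Lambda$. Let $\chi\colon E\to\Lambda\to\C$ be its residue character, and scale a multiplicative basis $\cB$ so that $\chi(\cB)\subseteq\{0,1\}$.

If $b\in\cB$ and $\chi(b)=1$, then all positive powers of $b$ lie in the finite set $\cB$. The image of $b$ in $\Lambda$ is thus a unipotent element of finite order, and so it equals $1$. If $\chi(b)=0$, then $b^n$ maps to zero in $\Lambda$, where $n=\dim E$.

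Let $I$ be the ideal generated by all these elements $b-1$ and $b^n$. We have just seen that $E\to\Lambda$ factors through $E/I$. On the other hand, $E/I$ is spanned by $1$ and nilpotent elements, so it is local with residue character $\chi$. Every other local summand of $E$ therefore maps to zero in $E/I$, and $E/I\cong\Lambda$.

As a vector space, $I$ is spanned by the products of its generators with the vectors of $\cB$. Each such product is a linear combination of at most two basis vectors. Imposing a relation of this kind either changes nothing, kills one basis line, or identifies two basis lines. Imposing them one at a time, we find that the nonzero images of $\cB$ in $E/I$ lie on linearly independent lines. These lines give a multiplicative basis of $\Lambda$.
\end{proof}

\section{Future Directions}
We end with three questions left open by these results.

\begin{enumerate}[1)]
\item Does every direct summand of an associative algebra with a multiplicative basis have one? Lemma \ref{lem:bases} is specific to three-dimensional commutative products, and Proposition \ref{prop:comm} needs both commutativity and an identity.

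\item For which finite quasigroups $M$ does the complement of the one-dimensional summand of $\C M$ have a multiplicative basis? It does for groups, and for quasigroups of order at most three by Lemma \ref{lem:two}.

\item A direct summand of an algebra with a multiplicative basis is spanned by finitely many lines whose union is closed under multiplication. Which algebras with such a spanning set occur as direct summands?
\end{enumerate}

\end{document}
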